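\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\parskip=\medskipamount

\begin{document}
\title{Centralizers, fixed sections and cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of superrigidity for cocycles of irreducible
higher rank lattices with values in the isometry group of a proper
hyperbolic geodesic metric space. It uses centralizers and the Mautner
phenomenon in place of bounded cohomology or Poisson boundaries. We also
show that the elementary alternative in Hamenst\"adt's formulation of
this result has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper geodesic metric space which is hyperbolic in the
sense of Gromov. The group $I=\Iso(X)$ is locally compact and second
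countable. It acts properly on $X$ and continuously on the
compactification $X\cup\partial X$. A subgroup of $I$ is
\emph{elementary} if its orbits in $X$ accumulate at no more than two
points of $\partial X$. We write $\Pp$ for the space of subsets of
$\partial X$ with one or two elements.

Throughout, $G$ is a connected semi-simple Lie group of real rank at
least $2$, with finite center and without compact factors. By a
\emph{factor} of $G$ we mean a non-trivial connected normal subgroup,
possibly $G$ itself. We fix a lattice $\Gamma<G$ which is
\emph{irreducible}, so that its image in $G/N$ is dense for every factor
$N$. A measure preserving action of $\Gamma$ on a standard probability
space $(S,\mu)$ is \emph{mildly mixing} if no non-constant $F\in L^2(S)$
satisfies $\gamma_iF\to F$ along a sequence $\gamma_i\to\infty$. Mixing
actions have this property, since for them $\gamma_iF$ tends weakly to a
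constant.

A \emph{cocycle} is a measurable map $\alpha:\Gamma\times S\to I$ with
$\alpha(\gamma\gamma',s)=\alpha(\gamma,\gamma's)\alpha(\gamma',s)$ almost
everywhere. The cocycles $\phi(\gamma s)^{-1}\alpha(\gamma,s)\phi(s)$,
with $\phi:S\to I$ measurable, are \emph{cohomologous} to $\alpha$. A
measurable map $f$ from $S$ to an $I$-space is \emph{equivariant} if
$f(\gamma s)=\alpha(\gamma,s)f(s)$ almost everywhere.

Theorem A of Hamenst\"adt \cite{H05} asserts that a cocycle over a mixing
action is cohomologous to one with values either in an elementary
subgroup or in a compact extension of a rank one simple quotient of $G$.
Theorem 3 of \cite{H09} asserts the same for mildly mixing actions.
\emph{Taken literally, this is false} (Proposition B below), because a
cocycle can preserve points at infinity which depend on $s$. We therefore
call $\alpha$ \emph{elementary} if it is cohomologous to a cocycle into a
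compact subgroup, or if there is an equivariant map $S\to\Pp$. With this
correction, the same hypotheses and a sharper second alternative, we
prove the theorem in Sections 2 and 3.

\bigskip

{\bf Theorem A:} {\it Let $\Gamma$ act mildly mixingly on $(S,\mu)$, let
$X$ be any proper hyperbolic geodesic metric space and let
$\alpha:\Gamma\times S\to\Iso(X)$ be a cocycle. Then at least one of the
following holds.
\begin{enumerate}
\item $\alpha$ is elementary.
\item There are a simple Lie group $L$ of rank one, a closed subgroup
$H<\Iso(X)$ which is a compact extension $\pi:H\to L$, and a continuous
surjective homomorphism $\rho:G\to L$, such that $\alpha$ is cohomologous
to an $H$-valued cocycle $\beta$ with
$\pi(\beta(\gamma,s))=\rho(\gamma)$.
\end{enumerate}}

\bigskip

Results of this kind go back to Spatzier and Zimmer \cite{SZ} and Adams
\cite{A96}. The proof in \cite{H05} follows Monod and Shalom \cite{MS}
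and rests on vanishing and non-vanishing theorems for bounded cohomology
and on a structure theorem for closed subgroups of $I$. A later method,
due to Bader and Furman \cite{BF12}, uses boundary maps and Weyl groups.
It is applied to homomorphisms in \cite{BCFS} and to cocycles with
countable target in \cite{GHL}.

We need none of these tools. Instead we let $G$ act on spaces of sections
and look at one split element $a\in G$ at a time. Either $a$ fixes a
section of compact subsets of $X$, or it fixes a largest section of
$\Pp$, and the latter is then fixed by the centralizer of $a$. In higher
rank these centralizers generate $G$. So if $\alpha$ is not elementary,
the first case occurs for some $a$, and by the Mautner phenomenon for a
whole factor. The sections fixed by this factor form a proper metric
space, and the action of $G$ on it is the homomorphism $\rho$.

The ingredients have a history. Barycenters and largest invariant
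boundary pairs come from Adams \cite{A94,A96}; see also \cite{K,Bo}.
Passing invariance along commuting subgroups is an idea of Margulis,
isolated for algebraic targets by Bader and Furman \cite{BF22}. Sections
fixed by one factor are used to produce a homomorphism in \cite{MS}, and
in a form close to ours in \cite{MM}. Lemmas 2.1 and 2.3 are well known
(compare \cite{BG}). Our contribution is the way these ideas are
combined.

Section 4, which is not needed for Theorem A, examines the literal
statement of \cite{H05}. Say that $X$ has \emph{bounded growth} if there
is a $c>1$ such that no ball of radius $r\geq1$ contains more than $c^r$
disjoint unit balls.

\bigskip

{\bf Proposition B:} {\it
\begin{enumerate}
\item Suppose that no factor of $G$ has property {\rm (T)}. Then there
are a metric tree $X$ of bounded growth with countable isometry group, a
mixing action of $\Gamma$ and a cocycle which is not cohomologous to a
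cocycle into any elementary subgroup, nor into the stabilizer of any
point of $\partial X$.
\item Suppose that some factor of $G$ has property {\rm (T)} and that $X$
has bounded growth. Then every elementary cocycle over a mildly mixing
action is cohomologous to a cocycle into a compact subgroup.
\end{enumerate}}

\bigskip

A countable group is not a compact extension of a rank one Lie group. So
the first part contradicts the literal statement, for instance for
$\Gamma=SL(2,\mathbb{Z}[\sqrt2])$. (The proof of Corollary 4.3 of
\cite{H05} pulls back a cohomology class under a boundary map. The result
vanishes when this map comes from an equivariant map $S\to\partial X$.)
For spaces of bounded growth, the literal statement thus holds precisely
when $G$ has a Kazhdan factor. If $G$ has a Kazhdan factor and the growth
of $X$ is not bounded, Theorem A still applies, but we do not know whether
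an elementary cocycle always reduces to an elementary subgroup.

\section{Spaces of sections}

We keep the assumptions of Theorem A. Let $A=\exp\mathfrak a$ be a
maximal connected split subgroup of $G$, a vector group whose dimension
is the rank of $G$. Let
$\mathfrak g=\mathfrak g_0\oplus\bigoplus_\chi\mathfrak g_\chi$ be the
corresponding root space decomposition.

The quotient $Y=\Gamma\backslash(G\times S)$ can be identified with
$\Omega\times S$, where $\Omega\subset G$ is a Borel fundamental domain
for $\Gamma$. It carries a probability measure $\nu$ which is invariant
under right translation by $G$. A \emph{section} of a standard Borel
$I$-space $V$ is a measurable map $f:G\times S\to V$, taken modulo null
sets, such that
\[f(\gamma g,\gamma s)=\alpha(\gamma,s)f(g,s)\qquad(\gamma\in\Gamma).\]
Restriction identifies sections with arbitrary measurable maps
$\Omega\times S\to V$. The group $G$ acts on sections by
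$(hf)(g,s)=f(gh,s)$. By Fubini's theorem, the sections fixed by $G$ are
just the equivariant maps $S\to V$. If $I$ acts trivially on $V$, then
sections are maps on $Y$.

Suppose that $(V,d)$ is a complete separable metric space on which $I$
acts by isometries. For two sections $f,f'$ the distance $d(f,f')$ is a
function on $Y$, and
\[D(f,f')=\int_Y\min\{1,d(f,f')\}\,d\nu\]
defines a complete separable $G$-invariant metric on the space of
sections. Translation is continuous in measure, so $D(hf,f)\to0$ as
$h\to e$. This is all that Mautner's argument requires.

\bigskip

{\bf Lemma 2.1:} {\it If $a\in A-\{e\}$ fixes a section $f$ of such a
metric space, then some factor of $G$ fixes $f$.}

{\it Proof:} Let $\chi(\log a)\neq0$ and $u\in\exp\mathfrak g_\chi$. Then
$a^nua^{-n}\to e$ as $n\to\infty$ or as $n\to-\infty$. Since
$D(uf,f)=D(a^nua^{-n}f,f)$, we get $uf=f$. The subalgebra generated by
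these root spaces is non-zero and is normalized by $\mathfrak g_0$ and by
every root space. Hence it is the Lie algebra of a factor. \qed

\bigskip

{\bf Lemma 2.2:} {\it Every factor $N$ of $G$, and every
$a\in A-\{e\}$, acts ergodically on $Y$.}

{\it Proof:} A bounded $N$-invariant function on $Y$ is a map
$F:G/N\to L^2(S)$ with $F(\gamma g)=\gamma F(g)$. After convolving on the
right with an approximate identity, it is enough to treat continuous $F$.
The image of $\Gamma$ is dense in the connected group $G/N$, so there is
a sequence $\gamma_i\to\infty$ in $\Gamma$ whose image tends to the
identity. Then $\gamma_iF(g)=F(\gamma_ig)\to F(g)$, and mild mixing shows
that each $F(g)$ is a constant function. Thus $F$ is a continuous scalar
function on $G/N$ which is invariant under a dense subgroup, and so it is
constant. The claim for $a$ follows from Lemma 2.1 with $V=\mathbb R$.
\qed

\bigskip

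{\bf Lemma 2.3:} {\it Let $L$ be a connected semi-simple Lie group with
finite center. Every injective continuous homomorphism $\rho$ from $L$ to
a locally compact second countable group is proper.}

{\it Proof:} Otherwise the Cartan decomposition gives a sequence
$a_i\to\infty$ in a maximal connected split subgroup of $L$ such that
$\rho(a_i)$ converges to some $t$. Along a subsequence some root tends to
$+\infty$ on $\log a_i$, so $a_i^{-1}ua_i\to e$ for some $u\neq e$. Then
$t^{-1}\rho(u)t=e$, contrary to injectivity. \qed

\section{Centralizers and superrigidity}

If $X$ is bounded then $I$ is compact, so we assume that
$\partial X\neq\emptyset$. Let $\K$ be the space of non-empty compact
subsets of $X$ with the Hausdorff metric $d$. It is a proper metric
space, and $I$ acts on it properly by isometries.

If $F\in C_0(X)$ is positive, then the set ${\rm Max}(F)$ of points where
$F$ is maximal belongs to $\K$. This set meets a compact set $C$ exactly
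when $\max_CF=\max_XF$, so it is a Borel function of $F$. Hyperbolicity
enters the proof only through the next lemma.

\bigskip

{\bf Lemma 3.1:} {\it There is an $I$-equivariant Borel map to $\K$ from
the set of probability measures on $\partial X$ whose support has at
least three points.}

{\it Proof:} Extend the Gromov product
$(y,z)_x=\frac12(d(x,y)+d(x,z)-d(y,z))$ to $\partial X$ by
$(\xi,\eta)_x=\liminf_{y\to\xi,z\to\eta}(y,z)_x$. This is lower
semi-continuous in $(\xi,\eta)$. It is infinite if $\xi=\eta$, and
otherwise it is finite and $1$-Lipschitz in $x$. For a measure $m$ as in
the lemma, the function
\[F_m(x)=\int e^{-(\xi,\eta)_x-(\eta,\zeta)_x-(\zeta,\xi)_x}\,
dm(\xi)\,dm(\eta)\,dm(\zeta)\]
is therefore positive and continuous.

Let $x_i\to\omega\in\partial X$ and fix $o\in X$. Of three distinct
boundary points two, say $\xi$ and $\eta$, differ from $\omega$. In the
identity
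\[(y,z)_x=d(o,x)+(y,z)_o-(x,y)_o-(x,z)_o\]
the last two terms stay bounded for $x,y,z$ near $\omega,\xi,\eta$. Hence
$(\xi,\eta)_{x_i}\to\infty$, and $F_m(x_i)\to0$ by dominated convergence.
So $F_m\in C_0(X)$, and $m\mapsto{\rm Max}(F_m)$ is the required map.
\qed

\bigskip

{\bf Proposition 3.2:} {\it Let $B<A$ be a connected two-dimensional
subgroup. Then either some $a\in B-\{e\}$ fixes a section of $\K$, or $G$
fixes a section of $\Pp$.}

{\it Proof:} Assume that the first possibility fails, and let
$a\in B-\{e\}$. The sections of $\Prob(\partial X)$ form a non-empty
weak$^*$ compact convex subset of the dual of
$L^1(\Omega\times S,C(\partial X))$, on which $a$ acts by a continuous
affine map. By the Markov--Kakutani theorem, $a$ fixes one of them.

For any $a$-fixed section $m$ of $\Prob(\partial X)$, the cardinality of
the support of $m$ is essentially constant by Lemma 2.2, and it is at
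most two by Lemma 3.1. Choose $m$ so that this number is maximal, and let
$p_a$ be its support. If $p$ is any $a$-fixed section of $\Pp$, then the
average of $m$ and the uniform measure on $p$ is fixed by $a$, so
$p\subset p_a$ almost everywhere. Thus $p_a$ is the largest $a$-fixed
section of $\Pp$. It follows that the centralizer of $a$ in $G$ fixes
$p_a$.

In particular, every $b\in B-\{e\}$ fixes $p_a$, and so $p_a\subset p_b$.
By symmetry $p_a$ does not depend on $a$. Hence it is fixed by the
centralizers of all non-trivial elements of $B$. Each root vanishes on a
line in the Lie algebra of $B$, so each root space, as well as
$\mathfrak g_0$, lies in the Lie algebra of one of these centralizers.
Therefore they generate $G$. \qed

\bigskip

{\bf Proposition 3.3:} {\it Suppose that a factor $N$ fixes a section of
$\K$. Then there are a quotient $\rho:G\to L$ by a closed normal subgroup
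containing $N$, a closed subgroup $H<I$ which is a compact extension
$\pi:H\to L$, and an $H$-valued cocycle $\beta$ cohomologous to $\alpha$
with $\pi(\beta(\gamma,s))=\rho(\gamma)$. Moreover, $\rho(a)=e$ for every
$a\in A$ which fixes a section of $\K$.}

{\it Proof:} Let $Z$ be the set of $N$-fixed sections of $\K$. For
$f,f'\in Z$ the function $d(f,f')$ is constant by Lemma 2.2, and this
defines a metric $d$ on $Z$ with $\min\{1,d\}=D$. So $Z$ is complete and
separable. Since $N$ is normal, $G$ acts on $Z$, and we obtain a
continuous homomorphism $\rho:G\to\Iso(Z)$ which is trivial on $N$.

We first embed $Z$ in $\K$. A dense sequence $(f_i)$ in $Z$ is an
$N$-fixed section of $\K^{\mathbb N}$. The action of $I$ on
$\K^{\mathbb N}$ is proper, so its orbits are closed. Hence they are
separated by countably many invariant open sets, the saturations of the
sets in a countable base. By ergodicity of $N$, the section $(f_i)$ takes
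almost all of its values in the orbit of a single point $(z_i)$. A Borel
cross section of the orbit map yields a measurable $\psi:G\times S\to I$
with $f_i=\psi z_i$ for all $i$. As $d(z_i,z_j)=d(f_i,f_j)$, the
assignment $f_i\mapsto z_i$ extends to an isometry of $Z$ onto a closed
subset of $\K$.

We identify $Z$ with this subset. Then $Z$ is a proper metric space, the
point $z\in Z$ stands for the section $\psi z$, and for each $h\in G$ we
have
\begin{equation}\label{psi}
\psi(gh,s)|_Z=\psi(g,s)\circ\rho(h)\qquad\text{for almost all }(g,s).
\end{equation}

By Lemma 2.3, $\rho$ identifies $L=G/\ker\rho$ with a closed subgroup of
the locally compact group $\Iso(Z)$. So
\[H=\{u\in I\mid uZ=Z,\ u|_Z\in L\}\]
is closed in $I$. The restriction map $\pi:H\to L$ is continuous. It is
onto by (\ref{psi}), and hence open. Its kernel fixes a point of $\K$ and
is therefore compact.

By (\ref{psi}) and Fubini's theorem, there is a $g_0\in G$ such that
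$\psi(g,s)|_Z=\psi(g_0,s)\circ\rho(g_0^{-1}g)$ almost everywhere. Choose
$u_0\in H$ with $\pi(u_0)=\rho(g_0^{-1})$ and put
$\phi(s)=\psi(g_0,s)u_0$, so that $\psi(g,s)|_Z=\phi(s)\circ\rho(g)$.
The fact that $\psi z$ is a section now reads
\[\phi(\gamma s)\rho(\gamma)\rho(g)z=\alpha(\gamma,s)\phi(s)\rho(g)z
\qquad(z\in Z).\]
Thus $\beta(\gamma,s)=\phi(\gamma s)^{-1}\alpha(\gamma,s)\phi(s)$
restricts to $\rho(\gamma)$ on $Z$, as required.

Finally, let $a\in A$ fix a section $f'$ of $\K$. Take $f\in Z$ and $r>0$
with $\nu\{d(f,f')\leq r\}>1/2$. For every $n$ the set
$\{d(a^nf,f')\leq r\}$ has the same measure. So the two sets meet, and
the constant $d(a^nf,f)$ is at most $2r$. The powers of $\rho(a)$
therefore stay in a compact subset of $L$. They lie in the closed vector
subgroup $\rho(A)$ of $L$, and so $\rho(a)=e$. \qed

\bigskip

{\it Proof of Theorem A:} Assume that $\alpha$ is not elementary. Then
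$G$ fixes no section of $\Pp$. By Proposition 3.2 and Lemma 2.1, some
factor fixes a section of $\K$. Let $\rho:G\to L$ and $H$ be given by
Proposition 3.3. The group $L$ is semi-simple without compact factors,
and it is non-trivial, for otherwise $H$ would be compact.

The rank of $L$ is the dimension of $\rho(A)$. If it were at least two,
then $\rho$ would be injective on a connected two-dimensional subgroup
$B<A$. By Proposition 3.2 some $a\in B-\{e\}$ would fix a section of
$\K$, contradicting the last assertion of Proposition 3.3. So $L$ has
rank one, and hence it is simple. \qed

\section{Elementary cocycles and elementary subgroups}

In this section we prove Proposition B. The counterexample develops
Schmidt's observation \cite{S} that asymptotically invariant sets give
rise to non-trivial limits of coboundaries.

\bigskip

{\it Proof of the first part of Proposition B:} The simple factors of $G$
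are locally isomorphic to groups $SO(n,1)$ or $SU(n,1)$, so $\Gamma$ has
the Haagerup property. By Theorem 2.2.2 of \cite{C}, it therefore has a
mixing action on a standard probability space $(S,\mu)$ with Borel sets
$E_n$ such that $\mu(E_n)=1/2$ and $\mu(\gamma E_n\triangle E_n)\to0$ for
every $\gamma$.

Let $W$ be the free product of three groups of order two. Let $X$ be its
Cayley tree, with the three types of edges given lengths $1,2,3$. Then
$\Iso(X)=W$. A subgroup of $W$ which is elementary or fixes a boundary
point is virtually cyclic. So there are countably many such subgroups,
and all of them are proper.

Convergence in measure for each $\gamma$ is a complete metrizable
topology on the set of $W$-valued cocycles. Let $\C$ be the closure of
the set of coboundaries $\delta\phi(\gamma,s)=\phi(\gamma s)\phi(s)^{-1}$.
For a proper subgroup $U<W$ and a measurable map $f:S\to W/U$, consider
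the closed set
\[\C(f)=\bigl\{\alpha\in\C\mid
\mu\{s\mid\alpha(\gamma,s)f(s)\neq f(\gamma s)\}\leq1/5
\text{ for all }\gamma\bigr\}.\]

We claim that $\C(f)$ has empty interior in $\C$. Suppose that
$\delta\phi\in\C(f)$ and put $f'=\phi^{-1}f$. For each $\gamma$ we have
$f'(\gamma s)=f'(s)$ on a set of measure at least $4/5$. Letting
$\gamma\to\infty$, mixing gives $\sum_x\mu\{f'=x\}^2\geq4/5$. So $f'$
takes some value $x$ on a set of measure at least $4/5$.

Choose $w\in W$ with $wx\neq x$, and let $\phi_n$ equal $\phi w$ on $E_n$
and $\phi$ elsewhere. Then $\delta\phi_n\to\delta\phi$. The map
$\phi_n^{-1}f$ takes each of the values $x$ and $w^{-1}x$ on a set of
measure at least $3/10$. By the previous paragraph,
$\delta\phi_n\notin\C(f)$. Since coboundaries are dense in $\C$, the
claim follows.

If $\alpha\in\C$ is cohomologous to a cocycle into $U$, then it has an
equivariant map $f_0:S\to W/U$. Hence $\alpha\in\C(f)$ whenever
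$\mu\{f\neq f_0\}\leq1/10$. Let $U$ run through the virtually cyclic
subgroups, and let $f$ run through a countable set of maps $S\to W/U$
which is dense in measure. By Baire's theorem some $\alpha\in\C$ lies in
none of the sets $\C(f)$. \qed

\bigskip

For the second part we adapt an argument of Spatzier and Zimmer
\cite{SZ}. We use the following result from Section 1 of \cite{K}. If $X$
has bounded growth, then there are $I$-equivariant Borel maps
$\kappa_n:X\times\partial X\to\Prob(X)$ such that
$\Vert\kappa_n(x,\xi)-\kappa_n(x',\xi)\Vert\to0$ for all $x,x',\xi$.

\bigskip

{\it Proof of the second part of Proposition B:} Let $p:S\to\Pp$ be
equivariant, and let $H<I$ be any closed subgroup containing the values
of $\alpha$. Since $H$ acts properly, there is a continuous function
$c\geq0$ on $X$ with $\int_Hc(h^{-1}x)\,dh=1$ for all $x$. Fix $o\in X$
and define probability densities on $H$ by
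\[\theta_n(s)(h)=\frac1{|p(s)|}\sum_{\xi\in p(s)}
\int_Xc(h^{-1}x)\,d\kappa_n(o,\xi)(x).\]
By the properties of $\kappa_n$ and dominated convergence,
\begin{equation}\label{theta}
\int_S\Vert\alpha(\gamma,s)\theta_n(s)-\theta_n(\gamma s)\Vert_1\,
d\mu(s)\to0\qquad(\gamma\in\Gamma).
\end{equation}

The square roots of the $\theta_n$ are almost invariant unit vectors for
$\Gamma$ in $L^2(S,L^2(H))$. As $\Gamma$ is a lattice, the induced
representation of $G$ also has almost invariant vectors. This is the
representation on square integrable sections of $L^2(H)$. So a Kazhdan
factor $N$ fixes a non-zero section $v$, and $v$ vanishes almost nowhere
by Lemma 2.2. Applying ${\rm Max}$ to the functions
$x\mapsto\int_H|v(h)|^2e^{-d(x,ho)}\,dh$ gives an $N$-fixed section of
$\K$.

Now replace $\alpha$ and $H$ by the cocycle and the group from
Proposition 3.3. The new cocycle still has an equivariant map to $\Pp$,
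so (\ref{theta}) is available for it. Hence the probability measures
$m_n=\int_S\pi_*\theta_n(s)\,d\mu(s)$ on $L$ satisfy
$\Vert\rho(\gamma)m_n-m_n\Vert\to0$ for all $\gamma$. Their images under
an orbit map into any compact $L$-space accumulate at a
$\rho(\Gamma)$-invariant probability measure. This measure is
$L$-invariant, because $\rho(\Gamma)$ is dense in $L$ by irreducibility.
Thus $L$ is amenable. Being semi-simple without compact factors, it is
trivial, and $H$ is compact. \qed

\end{document}
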